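\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\true}{u^{\dag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\MSE}{\mathrm{MSE}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Exact Rates For Ensemble Kalman Filters In\\Statistical Linear Inverse Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear inverse problem can be solved by running a filter on an artificial dynamical system. Iglesias, Lin, Lu and Stuart proved convergence rates for the Kalman filter used in this way, and reached the minimax rate when the forward operator and the prior covariance are simultaneously diagonal. Their filter is the infinite-ensemble limit of the ensemble Kalman filter used in practice.

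We determine, up to constants, the worst-case mean squared error of the optimally tuned ensemble Kalman filter with perturbed observations, for every ensemble size $2\le J\le\infty$. We assume only a link condition and polynomial decay of the prior eigenvalues. The answer is a sum of three powers, and it identifies the ensemble size that is necessary and sufficient for the minimax rate. We also show that the admissible range of smoothness cannot be enlarged, and that a data-driven tuning attains the same rate. The main tool is a dimension-free comparison of the two filters, valid for any linear problem once $J$ exceeds a fixed multiple of the information gain.
\end{abstract}

\section{Introduction}

Ensemble Kalman methods are a standard tool for parameter estimation in the geosciences. They attach a trivial dynamics to the unknown and filter the data with a modest number $J$ of particles \cite{BLE,ILS}. Each particle costs one forward solve per step, so one wants to know how large $J$ must be for the reconstruction to be as accurate as the data allow. We answer this question for the linear problem
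\begin{equation}\label{eq:base}
y=A\true+\eta,
\end{equation}
where $A:X\to Y$ is a compact operator between real separable Hilbert spaces and $\eta\sim\N(0,\gamma^2I)$ is white noise.

Following \cite{ILLS}, we apply filters to the system $u_j=u_{j-1}$, $y_j=Au_j+\eta_j$, and consider two kinds of data. In {\bf Data Model 1}, $y_1,\dots,y_n$ are independent copies of \eqref{eq:base}. In {\bf Data Model 2}, one observation is reused at every step. Put $\nu=1$ in the first case and $\nu=n$ in the second. The noise in the averaged data then has variance
\[
\delta^2=\nu\gamma^2/n .
\]

Let the initial covariance be $\gamma^2\Sigma_0/\alpha$. Suppose that, in the Hilbert scale of $\Sigma_0$, the operator $A$ smooths by $a$ steps and $\true$ has smoothness $s\le a+2$. Theorems 1 and 3 of \cite{ILLS} bound the mean squared error of the tuned Kalman filter by $\delta^{2s/(s+a+1)}$. If $\Sigma_0$ has eigenvalues $i^{-1/q}$, $q<1$, and commutes with $A^*A$, Theorems 2 and 4 there give the minimax rate $\delta^{2s/(s+a+q)}$.

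The exact filter has since been studied further. Commutativity was removed from the analysis of the Gaussian posterior by Math\'e \cite{Mathe}; see also \cite{GVY}. For $s>a+2$ he adds a lifting condition and remarks that it cannot be avoided. Continuous time is treated in \cite{LNW}, and iterate averaging in \cite{JS}.

For finite ensembles, the closest works are the following. Parzer and Scherzer \cite{PS} obtain order-optimal rates for the square-root filter under deterministic noise, with a growing ensemble. Tienstra and Reich \cite{TR} choose the prior scaling by early stopping, and implement the rule with a Kalman--Bucy ensemble whose size is adjusted to preserve the rate. Al-Ghattas and Sanz-Alonso \cite{AS} give dimension-free bounds for a single ensemble update. The continuous-time limit of the perturbed-observation method is analysed in \cite{BSWW}, and long-time bounds for finite-dimensional filtering problems are given in \cite{MT,DNR,CSW}. To our knowledge, none of these works determines the error as a function of both $\delta$ and $J$.

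Our main result, Theorem \ref{thm:exact}, does this for the perturbed-observation filter, without inflation, localization or commutativity. In both data models, and for all $2\le J\le\infty$, the worst-case mean squared error at the best $\alpha$ is of exact order
\begin{equation}\label{eq:psi}
\psi_s=\delta^{\frac{2s}{s+a+q}}+J^{-\frac{\min(s,1)}{q}}+J^{-\frac{a+q}{a+1}}\,\delta^{\frac{2(1-q)}{a+1}} .
\end{equation}
The minimax rate of \cite{ILLS} is the case $J=\infty$. It survives exactly when $J$ is at least of order
\begin{equation}\label{eq:Jstar}
J_*=\delta^{-\frac{2(q+(s-1)_+)}{s+a+q}} .
\end{equation}
Sufficient sample sizes of this shape are known for random-feature ridge regression \cite{RR}, where the randomness is drawn once. Here fresh noise enters a nonlinear covariance recursion at every step, and the number of steps is arbitrary.

Section \ref{sec:filters} defines the filters. Section \ref{sec:general} lists the assumptions and compares the two filters for an arbitrary linear problem. Section \ref{sec:rates} contains the convergence rates, and Section \ref{sec:concl} concludes. The longer proofs are in the Appendix.

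\section{Filters For The Artificial Dynamics}\label{sec:filters}

\subsection{Filter Definitions}

Given $m_0\in X$ and a trace-class covariance $C_0\neq0$, the Kalman filter is
\begin{gather*}
K_j=C_{j-1}A^*(AC_{j-1}A^*+\gamma^2I)^{-1},\\
m_j=m_{j-1}+K_j(y_j-Am_{j-1}),\qquad C_j=(I-K_jA)C_{j-1}.
\end{gather*}
The ensemble Kalman filter starts from independent particles $u_0^{(i)}\sim\N(m_0,C_0)$, $1\le i\le J$. Let $\hat m_j$ and $\hat C_j$ be the sample mean and sample covariance at step $j$, the latter normalized by $J-1$. The update is
\begin{gather*}
\hat K_j=\hat C_{j-1}A^*(A\hat C_{j-1}A^*+\gamma^2I)^{-1},\\
u_j^{(i)}=u_{j-1}^{(i)}+\hat K_j\big(y_j+\xi_j^{(i)}-Au_{j-1}^{(i)}\big),
\end{gather*}
where the $\xi_j^{(i)}\sim\N(0,\gamma^2I)$ are independent of each other, of the initial particles and of the data. White noise enters only through Hilbert--Schmidt operators, so everything is well defined. Expectations are over both the data and the ensemble. For $J=\infty$ we set $\hat m_j=m_j$ and $\hat K_j=K_j$.

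\subsection{Elementary Behaviour of the Filters}

Let $H=\gamma^{-2}AC_0A^*$ and $\bar y=\frac1n\sum_jy_j$. The Kalman filter has the familiar closed form
\begin{gather}
m_n=m_0+G(\bar y-Am_0),\qquad G=n\gamma^{-2}C_0A^*(I+nH)^{-1},\label{eq:closed}\\
\Phi:=I-GA=(I-K_nA)\cdots(I-K_1A),\quad C_n=\Phi C_0,\quad \gamma^{-2}AC_jA^*=H(I+jH)^{-1}.\nonumber
\end{gather}
The ensemble gains $\hat K_j$ are random but do not depend on the data. Moreover, $\hat m_n-m_0$ lies in the span of the $J$ vectors $u_0^{(i)}-m_0$. This is the subspace property of \cite{ILS}.

\section{Main Assumptions and General Properties of Filters}\label{sec:general}

\subsection{Assumptions}

\begin{assumption}\label{as1}
\begin{description}
\item[(i)] $C_0=\frac{\gamma^2}{\alpha}\Sigma_0$, where $\alpha>0$ and $\Sigma_0$ is positive, injective and trace class, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and orthonormal eigenvectors $e_i$.
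\item[(ii)] For some $a>0$ and $L\ge1$, and all $x\in X$,
\begin{equation}\label{eq:link}
L^{-1}\|\Sigma_0^{a/2}x\|\le\|Ax\|\le L\|\Sigma_0^{a/2}x\| .
\end{equation}
\item[(iii)] $\true\in\mathcal U_s:=\{m_0+\Sigma_0^{s/2}v:\|v\|\le1\}$ for some $s>0$.
\end{description}
\end{assumption}

\begin{assumption}\label{as2}
$\lambda_i\asymp i^{-1/q}$ for some $0<q<1$.
\end{assumption}

Apart from the range of $s$, Assumption \ref{as1} is the general assumption of \cite{ILLS}. Assumption \ref{as2} does not require $A^*A$ and $\Sigma_0$ to commute. The diagonal setting of \cite{ILLS}, with parameters $\epsilon,p,\beta$, corresponds to $q=1/(1+2\epsilon)$, $a=2pq$ and $s=2\beta q$.

We call $s$ \emph{admissible} if $s\le a+2$, or if $s\le 2a+2$ and $A^*A$ commutes with $\Sigma_0$. We write
\[
\MSE_s(\alpha)=\sup_{\true\in\mathcal U_s}\E\|\hat m_n-\true\|^2 .
\]
Constants hidden in $\lesssim$ and $\asymp$ depend only on $\Sigma_0,a,q,s,L$. They never depend on $n,\gamma,\alpha$ or $J$.

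\subsection{Filter Properties}\label{sec:prop}

In this subsection $A$ is any bounded operator, $C_0$ is any nonzero trace-class covariance, $J<\infty$, and all constants are absolute. Define
\begin{gather*}
k=1+\log\det(I+nH),\qquad \rho^2=\|C_n\|+k^{-1}\tr C_n,\\
\Delta^2=\inf_{h\in X}\Big\{\|h\|^2+n\gamma^{-2}\|A(\true-m_0-C_0^{1/2}h)\|^2\Big\}.
\end{gather*}
The number $(k-1)/2$ is the information gain, that is, the mutual information between a draw from the prior and $n$ independent observations of it.

\begin{thm}\label{thm:compare}
There is an absolute constant $c_*$ such that, in both data models and whenever $J\ge c_*k$,
\[
\E\|\hat m_n-m_n\|^2\lesssim\frac1J\Big(\big(k\|C_n\|+\tr C_n\big)\Delta^2+\nu k\tr C_n\Big).
\]
\end{thm}

The proof rests on an exact formula for $\hat m_n-m_n$. To derive it, translate so that $m_0=0$, and divide $A$, the data and the noises by $\gamma$, so that $\gamma=1$. Put
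\[
d=J-1,\qquad S_j=I+AC_{j-1}A^*,\qquad \hat S_j=I+A\hat C_{j-1}A^* .
\]
An orthogonal change of the particle index separates the mean from the anomalies. It gives $\hat C_j=E_jE_j^*$, where $E_j:\mathbb R^d\to X$ satisfies
\[
E_j=F_j+d^{-1/2}\hat K_j\Xi_j,\qquad F_j=(I-\hat K_jA)E_{j-1},\qquad F_0=0,\quad \hat K_0:=C_0^{1/2}.
\]
The columns of the $\Xi_j$ are independent standard white noises. They are independent of the data, of $\hat m_0\sim\N(0,C_0/J)$, and of the averaged perturbations $\bar\xi_j\sim\N(0,I/J)$. Let
\[
M_j=\hat C_j-F_jF_j^*-\hat K_j\hat K_j^* .
\]
Then $\hat C_0=C_0+M_0$ and $\hat C_j=\hat C_{j-1}-\hat K_j\hat S_j\hat K_j^*+M_j$. This is the Riccati recursion perturbed by martingale differences, as in \cite{FB,DNR}.

We now use Kalman's duality between filtering and control \cite{Kalman}. A \emph{path} is a sequence $x_0,\dots,x_n\in X$, together with controls $\omega_j\in Y$, such that $x_{j-1}=x_j+A^*\omega_j$. Its cost up to step $l$ is
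\[
\mathcal E_l=\ip{x_0}{C_0x_0}+\sum_{j=1}^l\|\omega_j\|^2 .
\]
Completing the square gives
\[
\ip{x_{j-1}}{\hat C_{j-1}x_{j-1}}+\|\omega_j\|^2=\ip{x_j}{(\hat C_j-M_j)x_j}+\|\hat S_j^{1/2}(\omega_j+\hat K_j^*x_j)\|^2 ,
\]
and the same identity holds without hats and with $M_j=0$. Summing over $j$,
\begin{align}
\mathcal E_l&=\ip{x_l}{C_lx_l}+\sum_{j=1}^l\|S_j^{1/2}(\omega_j+K_j^*x_j)\|^2,\label{eq:dual}\\
\mathcal E_l+\sum_{j=0}^l\ip{x_j}{M_jx_j}&=\ip{x_l}{\hat C_lx_l}+\sum_{j=1}^l\|\hat S_j^{1/2}(\omega_j+\hat K_j^*x_j)\|^2.\label{eq:dualhat}
\end{align}

Paths are in one-to-one linear correspondence with vectors $z=(v,w)\in X\oplus Y^n$, through
\[
x_n=v/\rho,\qquad \omega_j=S_j^{-1/2}w_j-K_j^*x_j .
\]
By \eqref{eq:dual},
\begin{equation}\label{eq:cost}
\mathcal E_n=\rho^{-2}\ip{v}{C_nv}+\|w\|^2\le\|z\|^2 .
\end{equation}
Define a random self-adjoint operator $\bM$ on $X\oplus Y^n$ by
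\[
\ip{z}{\bM z'}=\sum_{j=0}^n\ip{x_j}{M_jx_j'},
\]
where $x,x'$ are the paths of $z,z'$. We use its blocks $\bM_{12}:Y^n\to X$ and $\bM_{22}:Y^n\to Y^n$.

\begin{lem}[Sampling error]\label{lem:M}
The operator $I+\bM_{22}$ is positive and has a bounded inverse $\bR$. There is an absolute constant $c_*$ such that, for $J\ge c_*k$,
\[
\big\|\,\|\bM\|\,\big\|_{L^8}\lesssim\sqrt{k/J},\qquad
\big\|\,\|\bR\|\,\big\|_{L^8}\lesssim1,\qquad
\big\|\,\rho\|\bM_{12}\|_{\HS}\big\|_{L^8}\lesssim\sqrt{k\tr C_n/J}.
\]
\end{lem}

Let $T,\hat T:Y^n\to X$ send the data to the final mean, for the recursions started at $0$ with gains $K_j$ and $\hat K_j$ respectively. Let $\one f=(f,\dots,f)\in Y^n$, and let $\bL^*w$ be the control sequence of the path $(0,w)$.

\begin{lem}[Error representation]\label{lem:rep}
We have $\bL^*\bL=(I+\one H\one^*)^{-1}$ and $\hat T-T=\rho\,\bM_{12}\bR\bL$. Moreover,
\begin{equation}\label{eq:rep}
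\hat m_n=m_n+\zeta+\rho\,\bM_{12}\bR(\iota+\iota').
\end{equation}
Here $\iota=\bL\one A\true$ has norm $\Delta$. The terms $\zeta$ and $\iota'$ are centred Gaussian and independent of the $\Xi_j$. The covariance of $\zeta$ is $C_n/J$, and that of $\iota'$ is at most $2\nu I$.
\end{lem}

Theorem \ref{thm:compare} follows at once. By \eqref{eq:rep},
\[
\E\|\hat m_n-m_n\|^2\lesssim \frac{\tr C_n}{J}+\rho^2\Delta^2\,\E\|\bM\|^2\|\bR\|^2+\nu\rho^2\,\E\|\bM_{12}\|_{\HS}^2\|\bR\|^2,
\]
and Lemma \ref{lem:M} bounds the two expectations.

\section{Asymptotic Analysis of the Ensemble Kalman Filter}\label{sec:rates}

Throughout this section, put
\[
\tau=\alpha/n,\qquad \mu=\min\{1,\tau^{1/(a+1)}\}.
\]
All statements hold for both data models.

\subsection{Convergence Rates}

\begin{thm}\label{thm:upper}
Let Assumption \ref{as1} hold with $s$ admissible. Either let Assumption \ref{as2} hold, or put $q=1$. There is a constant $c_1$ such that $J\ge c_1\mu^{-q}$ implies
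\begin{equation}\label{eq:upper}
\MSE_s(\alpha)\lesssim\mu^s+\delta^2\mu^{-a-q}+\frac{\mu^{1-q}}{J}.
\end{equation}
\end{thm}

\begin{thm}\label{thm:exact}
Let Assumptions \ref{as1} and \ref{as2} hold with $s$ admissible. For all $n\ge1$ and $\gamma>0$ with $\delta\le1$, and all $2\le J\le\infty$,
\[
\inf_{\alpha>0}\MSE_s(\alpha)\asymp\psi_s ,
\]
with $\psi_s$ as in \eqref{eq:psi}. The first term of $\psi_s$ is the minimax rate over $\mathcal U_s$. Some choice of $\alpha$ attains that rate if and only if $J\gtrsim J_*$, with $J_*$ as in \eqref{eq:Jstar}.
\end{thm}

\begin{thm}\label{thm:sat}
Let $\Sigma_0$ satisfy Assumptions \ref{as1}(i) and \ref{as2}, and let $Y=X$, $L>1$ and $s>a+2$. For $\delta\le1$ and $2\le J\le\infty$,
\[
\sup_{A}\ \inf_{\alpha>0}\MSE_s(\alpha)\asymp\psi_{a+2},
\]
where the supremum is over all operators satisfying \eqref{eq:link}.
\end{thm}

\begin{remark}
\begin{itemize}
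\item[(i)] For $J=\infty$, Theorem \ref{thm:upper} recovers the rates of Theorems 1--4 of \cite{ILLS}. That case is essentially contained in \cite{Mathe}. The new content is the treatment of finite $J$ and the lower bounds for every tuning.
\item[(ii)] In the notation of \cite[Theorem 2]{ILLS}, with $\gamma$ fixed, the rate $n^{-2\beta/(1+2\beta+2p)}$ is attained if and only if
\[
J\gtrsim n^{\max\{1,\,2(\beta-\epsilon)\}/(1+2\beta+2p)} .
\]
Their numerical example has $a=1$ and $q=1/2$. For $s=1,2,3$ the minimax rates are $n^{-2/5}$, $n^{-4/7}$, $n^{-2/3}$, and the required ensemble sizes are $n^{1/5}$, $n^{3/7}$, $n^{5/9}$.
\item[(iii)] Theorem \ref{thm:sat} shows that the link condition alone gives no gain beyond $s=a+2$, even for the exact filter. This confirms the remark in \cite{Mathe}. The extremal operator in our proof depends on $\delta$.
\item[(iv)] A smoother prior removes this limit. Replacing $\Sigma_0$ by $\Sigma_0^\kappa$ with $\kappa\ge\max(s,1)$ divides $a,s,q$ by $\kappa$. The minimax rate on $\mathcal U_s$ is then attained, for any given $s>0$, with $J\asymp\delta^{-2q/(s+a+q)}$. By the first argument for Lemma \ref{lem:lower}(ii) below, no method confined to a data-independent $J$-dimensional subspace can use a smaller order of $J$.\hfill$\diamondsuit$
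\end{itemize}
\end{remark}

The three theorems follow from Theorem \ref{thm:compare} and the next two lemmas.

\begin{lem}[Bias and variance for the Kalman filter]\label{lem:KF}
Under the assumptions of Theorem \ref{thm:upper}, the covariance of $m_n$ is at most $\nu C_n$, and
\begin{gather*}
\|\Phi(\true-m_0)\|^2\lesssim\mu^s,\qquad \Delta^2\lesssim\frac{\alpha}{\gamma^2}\mu^{\min(s,1)-1},\\
\|C_n\|\lesssim\frac{\gamma^2}{\alpha}\mu,\qquad \tr C_n\lesssim\frac{\gamma^2}{\alpha}\mu^{1-q},\qquad k\lesssim\mu^{-q}.
\end{gather*}
Under Assumption \ref{as2}, $k\asymp\mu^{-q}$.
\end{lem}

\begin{lem}[Lower bounds]\label{lem:lower}
Let Assumptions \ref{as1} and \ref{as2} hold, with any $s>0$. Let $\delta\le1$, $\alpha>0$ and $2\le J\le\infty$, and put $\bar\mu=\max\{\mu,J^{-1/q}\}$. Then:
\begin{description}
\item[(i)] every estimator has worst-case mean squared error $\gtrsim\delta^{2s/(s+a+q)}$ on $\mathcal U_s$;
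\item[(ii)] $\MSE_s(\alpha)\gtrsim J^{-\min(s,1)/q}$;
\item[(iii)] there is $c_2\ge1$ such that $\MSE_s(\alpha)\gtrsim\|\Phi e_1\|^2+\mu^{1-q}/J$ whenever $J\ge c_2\mu^{-q}$;
\item[(iv)] $\MSE_s(\alpha)\gtrsim\delta^2\bar\mu^{-a-q}$.
\end{description}
\end{lem}

\subsection{Variant with a Data-Driven Parameter}

The best $\alpha$ depends on $s$. This dependence can be removed by a selection rule of Goldenshluger--Lepski type \cite{GL}. Let $J<\infty$ and $\alpha_\ell=2^{-\ell}n$, and let $\mathcal L$ be the set of integers $\ell\ge0$ for which $J\ge c_*k$ when $\alpha=\alpha_\ell$. Under Assumption \ref{as2} this set has $O(\log J)$ elements.

For each $\ell\in\mathcal L$, run an independent ensemble on the same data, with final mean $\hat m^\ell$. Given the gains, $\hat m^\ell$ is Gaussian. Its covariance $V_\ell$ can be computed from the gains and does not involve $\true$. Put
\[
t_\ell=\sqrt{\tr V_\ell}+\sqrt{2\ell\|V_\ell\|},\qquad
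\Gamma(\ell)=t_\ell+\max_{\ell'\in\mathcal L,\ \ell'\ge\ell}\big(\|\hat m^{\ell'}-\hat m^\ell\|-t_{\ell'}\big)_+ ,
\]
and let $\hat\ell$ be the smallest minimizer of $\Gamma$. The rule does not use $s$, $a$ or $q$.

\begin{thm}\label{thm:adapt}
Let Assumptions \ref{as1} and \ref{as2} hold, with $\delta\le1$ and $c_1\le J<\infty$. For every admissible $s$,
\[
\sup_{\true\in\mathcal U_s}\E\|\hat m^{\hat\ell}-\true\|^2\lesssim\psi_s .
\]
\end{thm}

\section{Conclusions}\label{sec:concl}

\begin{itemize}
\item The minimax rate of the Kalman filter is already attained by a finite ensemble with perturbed observations. No commutativity and no knowledge of the smoothness are needed.
\item The error \eqref{eq:psi} has three sources: the observational noise, the confinement to a random subspace, and the trade-off between noise and sampling error in the gains. The last of these determines the required ensemble size when $s>1$.
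\item For an arbitrary linear problem, an ensemble proportional to the information gain suffices to control the distance to the Kalman mean. The number of steps enters the size condition only through this quantity.
\item Our lower bounds use polynomial eigenvalue decay. We do not claim that the condition $J\ge c_*k$ is necessary for every spectrum, and we have not optimized constants.
\end{itemize}

\appendix
\section*{Appendix}

We take $m_0=0$ throughout. The first two proofs use the normalization and the absolute constants of Subsection \ref{sec:prop}.

\medskip\noindent{\it Proof of Lemma \ref{lem:M}.}

{\it Step 1: a fixed path.}
Write $\Xi_j=W_j(1)$ for independent cylindrical Brownian motions $W_j$. For $0\le j\le n$ and $t\in(j,j+1]$, put $x(t)=x_j$, $\hat K(t)=\hat K_j$ and
\[
E(t)=F_j+d^{-1/2}\hat K_jW_j(t-j),\qquad M_j(t)=E(t)E(t)^*-F_jF_j^*-(t-j)\hat K_j\hat K_j^* .
\]
For deterministic paths $x,x'$ define
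\begin{gather*}
N_t(x,x')=\sum_{i<j}\ip{x_i}{M_ix_i'}+\ip{x_j}{M_j(t)x_j'},\\
\phi_t(x)=\int_0^t\|\hat K(t')^*x(t')\|^2\,dt',\qquad \chi_t(x)=\|E(t)^*x(t)\|^2,
\end{gather*}
and $U(x)=\sup_t(\phi_t(x)+\chi_t(x))$. Since $F_jF_j^*+\hat K_j\hat K_j^*\le\hat C_{j-1}$ for $j\ge1$, induction shows that these variables have finite moments of all orders. By It\^o's formula, $N_t$ is a continuous martingale on $[0,n+1]$, with quadratic variation
\begin{equation}\label{eq:QV}
[N(x,x')]_t\le\frac2d\int_0^t\big(\chi(x')\,d\phi(x)+\chi(x)\,d\phi(x')\big)\le\frac4d\,U(x)U(x').
\end{equation}

Put $\varepsilon_i=\omega_i+\hat K_i^*x_i$. For $t\in(j,j+1]$ we have $\chi_t\le\ip{x_j}{(\hat C_j-M_j+M_j(t))x_j}$. Hence \eqref{eq:dualhat} and $\hat S_i\ge I$ give
\[
\chi_t+\sum_{i\le j}\|\varepsilon_i\|^2\le\mathcal E_n+N_t(x,x).
\]
Also $\phi_t\le2\mathcal E_n+2\sum_{i\le j}\|\varepsilon_i\|^2$. Therefore
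\begin{equation}\label{eq:energy}
\phi_t(x)+\chi_t(x)\le4\mathcal E_n+2N_t(x,x).
\end{equation}

A continuous martingale started at $0$ satisfies $\|\sup_t|N_t|\|_{L^p}\lesssim\sqrt p\,\|[N]^{1/2}\|_{L^p}$ for $p\ge2$ \cite{BY}. With \eqref{eq:QV} this yields
\begin{equation}\label{eq:BDG}
\big\|\sup_t|N_t(x,x')|\big\|_{L^p}^2\lesssim\frac pd\,\|U(x)\|_{L^p}\|U(x')\|_{L^p}.
\end{equation}
Take $x'=x$ and insert this in \eqref{eq:energy}. For a small absolute constant $c_0$, the martingale term can be absorbed on the left, so that
\begin{equation}\label{eq:U}
\|U(x)\|_{L^p}\le8\mathcal E_n\qquad(2\le p\le c_0d).
\end{equation}
The same holds with $n$ replaced by any smaller horizon. We take $c_*$ so large that $c_0d\ge32$.

{\it Step 2: traces.}
From now on we identify $z$ with its path. Choose an orthonormal basis $\mathcal B_1\cup\mathcal B_2$ of $X\oplus Y^n$, where $\mathcal B_1\subset X$ and each vector of $\mathcal B_2$ lies in a single copy of $Y$. By \eqref{eq:cost} and \eqref{eq:U},
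\begin{equation}\label{eq:tr1}
\sum_{z\in\mathcal B_1}\|U(z)\|_{L^p}\le8\rho^{-2}\tr C_n\le8k .
\end{equation}
If $z\in\mathcal B_2$ has $w_j=e$, then $x_i=0$ for $i\ge j$ and $x_{j-1}=A^*S_j^{-1/2}e$. By \eqref{eq:dual},
\[
\mathcal E_{j-1}=\ip{x_{j-1}}{C_{j-1}x_{j-1}}=\ip{e}{(I-S_j^{-1})e}.
\]
Apply \eqref{eq:U} with horizon $j-1$. Since $I-S_j^{-1}\le\log S_j$ and $S_1\cdots S_n=I+nH$,
\begin{equation}\label{eq:tr2}
\sum_{z\in\mathcal B_2}\|U(z)\|_{L^p}\le8\sum_{j=1}^n\tr(I-S_j^{-1})\le8k .
\end{equation}
Now sum \eqref{eq:BDG} over pairs of basis vectors. This gives the asserted bound on $\bM_{12}$, and also
\begin{equation}\label{eq:HS}
\big\|\,\|\bM\|_{\HS}\big\|_{L^{16}}\lesssim k/\sqrt d .
\end{equation}
Let $Q=\sum_{z\in\mathcal B_1\cup\mathcal B_2}U(z)$. By \eqref{eq:tr1}, \eqref{eq:tr2} and Markov's inequality with $p=c_0d$,
\[
\mathbb P(Q>50k)\le e^{-c_0d}.
\]

{\it Step 3: the operator norm.}
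We use the Gaussian smoothing method of \cite{CG,Zh}. Define $\bM_t$ by $\ip{z}{\bM_tz'}=N_t(z,z')$. It is norm-continuous in $t$, and $\bM_{n+1}=\bM$. Let $\theta$ be the first time at which $\|\bM_t\|=1/2$, or $n+1$ if there is none. By \eqref{eq:cost} and \eqref{eq:energy}, for $t\le\theta$ and every unit vector $z$,
\[
\phi_t(z)+\chi_t(z)\le5 .
\]

Let $\mathcal V$ be the span of finitely many basis vectors. For $z,z'\in\mathcal V$, let $\pi_{z,z'}$ be the law of two independent Gaussian vectors in $\mathcal V$ with means $z,z'$ and covariance $k^{-1}I$. Suppose that $z,z'$ are unit vectors. The relative entropy of $\pi_{z,z'}$ with respect to $\pi_{0,0}$ is then $k$. Both $\phi_t$ and $\chi_t$ are quadratic forms, so for $t\le\theta$ their averages under either marginal are at most $5+Q/k$. The first inequality in \eqref{eq:QV} and independence of the two marginals give
\[
\int[N]_\theta\,d\pi_{z,z'}\le\frac4d(5+Q/k)^2,\qquad\text{while}\qquad \int N_\theta\,d\pi_{z,z'}=\ip{z}{\bM_\theta z'} .
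\]

For $\beta>0$ let
\[
\mathcal Z=\int\exp\Big(\beta N_\theta-\frac{\beta^2}2[N]_\theta\Big)\,d\pi_{0,0}.
\]
The integrand is a stopped exponential supermartingale, so $\E\mathcal Z\le1$. By Jensen's inequality, $\int f\,d\pi_{z,z'}\le k+\log\int e^f\,d\pi_{0,0}$ for integrable $f$. Hence, simultaneously for all unit $z,z'\in\mathcal V$,
\[
\beta\ip{z}{\bM_\theta z'}\le\frac{2\beta^2}{d}(5+Q/k)^2+k+\log\mathcal Z .
\]
Given $\kappa>0$, take $\beta=\sqrt{d(k+\kappa)}$, use $\mathbb P(\mathcal Z>e^\kappa)\le e^{-\kappa}$, and let $\mathcal V$ increase to the whole space. For an absolute constant $c_3$,
\begin{equation}\label{eq:tail}
\mathbb P\Big(\|\bM_\theta\|>c_3\sqrt{(k+\kappa)/d},\ Q\le50k\Big)\le e^{-\kappa}.
\end{equation}

Let $\Omega=\{Q>50k\}\cup\{\|\bM_\theta\|\ge1/2\}$. For $c_*$ large, \eqref{eq:tail} with $\kappa$ a small multiple of $d$ gives $\mathbb P(\Omega)\le2e^{-c_4d}$, where $c_4>0$ is absolute. Outside $\Omega$ we have $\theta=n+1$ and $\bM=\bM_\theta$. Integrate \eqref{eq:tail} there, and use \eqref{eq:HS} and H\"older's inequality on $\Omega$. The result is
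\[
\big\|\,\|\bM\|\,\big\|_{L^8}\lesssim\sqrt{k/d}+kd^{-1/2}e^{-c_4d/16}\lesssim\sqrt{k/d}.
\]

{\it Step 4: the inverse.}
Consider the path of $(0,w)$. By \eqref{eq:dualhat} and \eqref{eq:cost},
\[
\ip{w}{(I+\bM_{22})w}\ge\sum_j\|\varepsilon_j\|^2=:\|\varepsilon\|^2 .
\]
Put $\sigma_j=\sum_{i>j}\omega_i$, so that $x_j=A^*\sigma_j$. Since $\hat K_j^*A^*=I-\hat S_j^{-1}$,
\[
\omega_j=\varepsilon_j-(I-\hat S_j^{-1})\sigma_j,\qquad \sigma_{j-1}=\hat S_j^{-1}\sigma_j+\varepsilon_j .
\]
Thus $\|\sigma_j\|\le\sqrt n\,\|\varepsilon\|$ for all $j$. Using $\|I-\hat S_j^{-1}\|\le\tr(A\hat C_{j-1}A^*)$, we get
\[
\|w\|^2=\ip{\sigma_0}{H\sigma_0}+\sum_j\|\omega_j\|^2\le\Lambda\|\varepsilon\|^2,\qquad
\Lambda=2+n\|H\|+2n\sum_{j<n}\big(\tr A\hat C_jA^*\big)^2 .
\]
So $I+\bM_{22}\ge\Lambda^{-1}I$, for every $J$. This proves the first assertion of the lemma.

Apply \eqref{eq:U} with horizon $j$, $x_j=A^*e$ and $\omega_i=-K_i^*x_i$, and sum over an orthonormal basis of vectors $e$. This gives
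\[
\|\tr A\hat C_jA^*\|_{L^{32}}\le8\tr AC_jA^*\le8\tr H .
\]
Since $n\tr H\le\det(I+nH)\le e^k$, it follows that $\|\Lambda\|_{L^{16}}\lesssim e^{2k}$. Outside $\Omega$ we have $\|\bR\|\le2$. Therefore, for $c_*$ large,
\[
\big\|\,\|\bR\|\,\big\|_{L^8}\lesssim1+e^{2k-c_4d/16}\lesssim1 .\tag*{$\Box$}
\]

\medskip\noindent{\it Proof of Lemma \ref{lem:rep}.}
For the path of $(0,w)$ we have $x_0=A^*\one^*\omega$. So \eqref{eq:cost} reads $\|w\|^2=\ip{\omega}{(I+\one H\one^*)\omega}$ with $\omega=\bL^*w$. The operator $\bL^*$ is invertible, hence $\bL^*\bL=(I+\one H\one^*)^{-1}$. In particular
\begin{equation}\label{eq:L}
\|\bL\|\le1,\qquad \bL^*\bL\one=\one(I+nH)^{-1}.
\end{equation}
Thus $\|\iota\|^2=n\ip{A\true}{(I+nH)^{-1}A\true}$, which is the value $\Delta^2$ of the least squares problem that defines $\Delta$.

If $\omega_j=-K_j^*x_j$ for all $j$, the mean recursion gives $\ip{x_j}{m_j}=\ip{x_{j-1}}{m_{j-1}}-\ip{\omega_j}{y_j}$. Hence
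\begin{equation}\label{eq:adj}
\ip{x_n}{Ty}=-\sum_j\ip{\omega_j}{y_j}\qquad(y\in Y^n).
\end{equation}
The same holds for $\hat T$ if $\omega_j=-\hat K_j^*x_j$.

Fix $v$ and minimize both sides of \eqref{eq:dualhat}, with $l=n$, over $w$. The left side is
\[
\rho^{-2}\ip{v}{C_nv}+\|w\|^2+\ip{z}{\bM z},
\]
whose unique minimizer is $\hat w=-\bR\bM_{12}^*v$. The right side is minimized by $\omega_j=-\hat K_j^*x_j$. So these are the controls of $(v,\hat w)$, whereas the controls of $(v,0)$ are $\omega_j=-K_j^*x_j$. The two sequences differ by $\bL^*\hat w$. By \eqref{eq:adj},
\[
\rho^{-1}\ip{v}{(\hat T-T)y}=-\ip{\bL^*\hat w}{y}=\ip{v}{\bM_{12}\bR\bL y}.
\]
This is an identity between Hilbert--Schmidt operators, so it also applies to white noise independent of the $\Xi_j$.

Finally, let $\xi'=(\bar\xi_j-A\hat m_0)_{j=1}^n$, whose covariance is $(I+\one H\one^*)/J$. Then $\hat m_n=\hat m_0+\hat T(y+\xi')$. This gives \eqref{eq:rep} with
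\[
\zeta=\hat m_0+T\xi',\qquad \iota'=\bL\big((\eta_j)_{j=1}^n+\xi'\big).
\]
The covariance of $(\eta_j)_j$ is at most $\nu I$, so that of $\iota'$ is at most $(\nu+1/J)I$. For the path of $(v,0)$, \eqref{eq:adj} gives $\ip{x_n}{\zeta}=\ip{x_0}{\hat m_0}-\sum_j\ip{\omega_j}{\bar\xi_j}$. Its variance is $\mathcal E_n/J=\ip{x_n}{C_nx_n}/J$.\hfill$\Box$

\medskip\noindent{\it Proof of Lemma \ref{lem:KF}.}
The bias bound is that of \cite[Lemma 1]{ILLS}; we include a short argument. Let $B=A\Sigma_0^{1/2}$ and $r=\tau(\tau+B^*B)^{-1}$. By \eqref{eq:closed},
\[
G=\Sigma_0^{1/2}(\tau+B^*B)^{-1}B^*,\qquad \Phi\Sigma_0^{1/2}=\Sigma_0^{1/2}r,\qquad C_n=\frac{\gamma^2}{\alpha}\Sigma_0^{1/2}r\Sigma_0^{1/2}.
\]
Hence $GG^*\le n\gamma^{-2}C_n$, and the covariance $\delta^2GG^*$ of $m_n$ is at most $\nu C_n$.

The link condition gives $L^{-2}\Sigma_0^{a+1}\le B^*B\le L^2\Sigma_0^{a+1}$. Inversion reverses the operator order, so $r\le L^2\tau(\tau+\Sigma_0^{a+1})^{-1}$. Consequently
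\begin{gather}
\|r^{1/2}\Sigma_0^{\theta/2}\|^2\lesssim\mu^\theta\qquad(0\le\theta\le a+1),\label{eq:r}\\
\tr(\Sigma_0r)\lesssim\sum_i\min(\lambda_i,\mu)\lesssim\mu^{1-q}.\nonumber
\end{gather}
These prove the bounds on $C_n$.

By the min-max principle, the $i$th eigenvalue of $nH=BB^*/\tau$ is comparable to $\lambda_i^{a+1}/\tau$. Under Assumption \ref{as2}, summation gives $k\asymp\mu^{-q}$. For $q=1$, the inequality $\log(1+L^2x^{a+1})\lesssim x$ gives $k\lesssim1/\mu$.

Write $\true=\Sigma_0^{s/2}v$ with $\|v\|\le1$. If $s\ge1$, then $\Delta^2\le\alpha\gamma^{-2}\|\Sigma_0^{-1/2}\true\|^2\lesssim\alpha\gamma^{-2}$. If $1\le s\le a+2$, then by \eqref{eq:r}
\[
\|\Phi\Sigma_0^{s/2}\|\le\|\Sigma_0^{1/2}r^{1/2}\|\,\|r^{1/2}\Sigma_0^{(s-1)/2}\|\lesssim\mu^{s/2}.
\]
In the commuting case $\Phi=r$, and \eqref{eq:r} with $\theta=s/2$ gives the same bound for all $s\le2a+2$.

If $s<1$, split $\true=u_1+u_2$, where $u_1$ contains the modes with $\lambda_i\ge\mu$. Then
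\[
\|\Sigma_0^{-1/2}u_1\|^2\le\mu^{s-1},\qquad \|u_2\|^2\le\mu^s,\qquad \|Au_2\|^2\lesssim\mu^{a+s}.
\]
Since $\tau\ge\mu^{a+1}$,
\[
\Delta^2\le\alpha\gamma^{-2}\big(\|\Sigma_0^{-1/2}u_1\|^2+\tau^{-1}\|Au_2\|^2\big)\lesssim\alpha\gamma^{-2}\mu^{s-1}.
\]
Also $\|G\|^2\lesssim\mu/\tau\le\mu^{-a}$ and $\|\Phi\Sigma_0^{1/2}\|^2\lesssim\mu$. So
\[
\|\Phi\true\|\le\|\Phi u_1\|+\|u_2\|+\|G\|\,\|Au_2\|\lesssim\mu^{s/2}.\tag*{$\Box$}
\]

\medskip\noindent{\it Proof of Lemma \ref{lem:lower}.}

(i) This is the classical bound. The average $\bar y$ is sufficient, and its noise variance is $\delta^2$. Let $l=\lceil\delta^{-2q/(s+a+q)}\rceil$ and $\varepsilon^2=\lambda_{2l}^s/l$. The vectors $\varepsilon\sum_{l<i\le2l}\pm e_i$ lie in $\mathcal U_s$. For two sign patterns that differ in one place, the relative entropy of the data laws is at most $2L^2\varepsilon^2\lambda_l^a/\delta^2\lesssim1$. Assouad's lemma \cite[Theorem 2.12]{Tsy} states that every estimator then has worst-case error $\gtrsim l\varepsilon^2=\lambda_{2l}^s$.

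(ii) Let $J<\infty$, and let $\mathcal S$ be the span of the initial particles, which contains $\hat m_n$. Since $\dim\mathcal S\le J$, we have $\sum_{i\le2J}\operatorname{dist}(e_i,\mathcal S)^2\ge J$. So some $i\le2J$ has $\E\operatorname{dist}(e_i,\mathcal S)^2\ge1/2$. The truth $\lambda_i^{s/2}e_i$ gives $\MSE_s(\alpha)\gtrsim J^{-s/q}$.

Next, $\mathcal S$ is the range of $\Sigma_0^{1/2}Z$, where $Z$ has $J$ columns and independent standard Gaussian entries in the basis $(e_i)$. With probability at least $3/4$, the first row of $Z$ has norm at most $2\sqrt J$. With probability at least $1-e^{-2J}$, the next $16J$ rows have smallest singular value at least $\sqrt J$ \cite{DS}. On the intersection of these events, for every $b\in\mathbb R^J$,
\[
\|e_1-\Sigma_0^{1/2}Zb\|^2\ge\big(1-2\sqrt{\lambda_1J}\,\|b\|\big)_+^2+\lambda_{16J+1}J\|b\|^2\gtrsim J^{-1/q}.
\]
The truth $\lambda_1^{s/2}e_1$ gives $\MSE_s(\alpha)\gtrsim J^{-1/q}$.

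(iii) The case $J=\infty$ is immediate. Otherwise take $\true=\lambda_1^{s/2}e_1$, for which $\Delta^2\lesssim\alpha/\gamma^2$. By \eqref{eq:rep} and $\bR=I-\bR\bM_{22}$, the mean of $\hat m_n-\true$ given the $\Xi_j$ is
\[
-\Phi\true+\rho\bM_{12}\iota-\rho\bM_{12}\bR\bM_{22}\iota .
\]
For $c_2$ large we have $J\ge c_*k$. By Lemmas \ref{lem:M} and \ref{lem:KF}, the last term has second moment
\[
\lesssim\rho^2(k/J)^2\Delta^2\lesssim\mu^{1-2q}/J^2 .
\]

Let $x$ be the path of $(0,\iota)$. The middle term equals
\[
\rho\bM_{12}\iota=\sum_{j=0}^n(I-K_nA)\cdots(I-K_{j+1}A)M_jx_j .
\]
This is a sum of martingale differences. So it is centred, and its second moment is at least that of the term $j=0$. The Gaussian fourth-moment formula gives
\[
\E\|\Phi M_0x_0\|^2\ge d^{-1}\tr(\Phi C_0\Phi^*)\,\ip{x_0}{C_0x_0}.
\]
By \eqref{eq:L} and \eqref{eq:closed}, $C_0x_0=GA\true=\true-\Phi\true$. Thus $\ip{x_0}{C_0x_0}\ge\|\true-\Phi\true\|^2/\|C_0\|$. Also $\tr(\Phi C_0\Phi^*)/\|C_0\|=\tr(\Sigma_0r^2)/\lambda_1$, with $r$ as in the previous proof.

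The operator $B^*B$ has $l\lesssim\mu^{-q}$ eigenvalues above $\tau$, and $r^2\ge1/4$ on the complementary spectral subspace. Ky Fan's maximum principle gives
\[
\tr(\Sigma_0r^2)\ge\frac14\sum_{i>l}\lambda_i\gtrsim\mu^{1-q}.
\]
Now use $\|f+g\|^2\ge\frac12\|f\|^2-\|g\|^2$. For some positive constants $c,c'$,
\[
\MSE_s(\alpha)\ge\frac12\|\Phi\true\|^2+c\,\frac{\mu^{1-q}}J\|\true-\Phi\true\|^2-c'\frac{\mu^{1-2q}}{J^2}.
\]
Either $\|\Phi\true\|$ or $\|\true-\Phi\true\|$ is at least $\|\true\|/2$. So the first two terms together are $\gtrsim\|\Phi e_1\|^2+\mu^{1-q}/J$. They absorb the third when $c_2$ is large.

(iv) If $\bar\mu^{-q}=\min(\mu^{-q},J)$ is bounded by a constant, the claim follows from (i), because $\delta\le1$. We therefore assume that it is large. No condition of the form $J\ge c_*k$ is available here.

In the original units, write $\hat Ty=\sum_j\hat T_jy_j$ and $\hat G=\sum_j\hat T_j$. The observational noise contributes to the variance of $\hat m_n$ the amount $\gamma^2\sum_j\|\hat T_j\|_{\HS}^2\ge\delta^2\|\hat G\|_{\HS}^2$ in Data Model 1, and $\delta^2\|\hat G\|_{\HS}^2$ in Data Model 2. So it suffices to prove
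\begin{equation}\label{eq:goal}
\E\|\hat G\|_{\HS}^2\gtrsim\bar\mu^{-a-q}.
\end{equation}

Let $\hat S_j=I+\gamma^{-2}A\hat C_{j-1}A^*$ and $P_j=\hat S_j^{-1}\cdots\hat S_1^{-1}$. Then $A\hat G=I-P_n$. For $0<t<1$ put $P_t=(I+t(\hat S_1-I))^{-1}$. Each $\hat S_j^{-1}$ is a contraction, so
\begin{equation}\label{eq:mono}
\|P_nf\|\le\|P_tf\|\qquad\text{for all } f\in Y,\quad t\in\mathcal T:=(0,1)\cup\{1,\dots,n\}.
\end{equation}

Let $k(t)=1+\log\det(I+tH)$. The operators $\gamma^{-1}AE_j$ are the anomalies of an ensemble filter on $Y$ with forward map $I$, unit noise and initial covariance $H$. Apply Lemmas \ref{lem:M} and \ref{lem:rep} to this filter with horizon $t$. If $t<1$, use one step and initial covariance $tH$ instead. For integer $t$ we have $\|\bL\one\|^2\le t$, and the Kalman covariance has trace $\tr H(I+tH)^{-1}\le k(t)/t$. In either case,
\begin{equation}\label{eq:P}
\E\|P_t-(I+tH)^{-1}\|_{\HS}^2\lesssim k(t)^2/J\qquad\text{if } J\ge c_*k(t).
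\end{equation}

Fix a small $\varepsilon\le1/c_*$. The function $k(t)$ is continuous and increasing, $k(0)=1$, and $k(t+1)\le2k(t)$ for $t\ge1$. Hence there is $t\in\mathcal T$ with
\[
\min\{k(n),\varepsilon J/2\}\le k(t)\le\varepsilon J .
\]
For $J=\infty$ take $t=n$; the left side of \eqref{eq:P} is then zero.

The eigenvalues of $tH$ are comparable to $(t/\alpha)\,i^{-(a+1)/q}$, and $k(t)$ is large. So the spectral subspace on which $tH\ge3$ has dimension at least $2l$, for an integer $l\asymp k(t)$. The constants here do not depend on $\varepsilon$. Inside this subspace choose an $l$-dimensional subspace orthogonal to $Ae_1,\dots,Ae_l$, and let $\Pi$ be the projection onto it. By \eqref{eq:link}, $\|\Pi A\|\le L\lambda_{l+1}^{a/2}$. By \eqref{eq:mono} and \eqref{eq:P}, for $\varepsilon$ small,
\[
\E\|P_n\Pi\|_{\HS}^2\le\frac{2l}{16}+O(\varepsilon k(t))\le\frac l4 .
\]
Therefore $\E\|\Pi A\hat G\Pi\|_{\HS}^2=\E\|\Pi-\Pi P_n\Pi\|_{\HS}^2\ge l/4$. It follows that
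\[
\E\|\hat G\|_{\HS}^2\ge\frac{l}{4L^2\lambda_{l+1}^a}\gtrsim l^{1+a/q}.
\]
Since $l\gtrsim\bar\mu^{-q}$, this proves \eqref{eq:goal}.\hfill$\Box$

\medskip\noindent{\it Proof of Theorem \ref{thm:upper}.}
By Lemma \ref{lem:KF}, we can choose $c_1\ge1$ so that $c_1\mu^{-q}\ge c_*k$. The same lemma gives
\[
\nu\tr C_n\lesssim\delta^2\tau^{-1}\mu^{1-q}\le\delta^2\mu^{-a-q}.
\]
Hence $\E\|m_n-\true\|^2\lesssim\mu^s+\delta^2\mu^{-a-q}$. Theorem \ref{thm:compare} gives
\[
\E\|\hat m_n-m_n\|^2\lesssim\frac{\mu^{\min(s,1)-q}}{J}+\delta^2\mu^{-a-q}.
\]
For $s<1$ the first term is $\lesssim\mu^s$, because $J\ge c_1\mu^{-q}$.\hfill$\Box$

\medskip\noindent{\it Proof of Theorem \ref{thm:exact}.}
Put
\[
\mu_1=\delta^{\frac2{s+a+q}},\qquad \mu_2=(J\delta^2)^{\frac1{a+1}},\qquad \mu_3=(c_1/J)^{1/q}.
\]
The first term of $\psi_s$ is $\mu_1^s=\delta^2\mu_1^{-a-q}$. For finite $J$, the third term is $\psi'=\mu_2^{1-q}/J=\delta^2\mu_2^{-a-q}$; for $J=\infty$ it is $\psi'=0$.

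For $J\ge c_1$, take $\alpha=n\mu^{a+1}$ with
\begin{equation}\label{eq:opt}
\mu=\max\{\mu_3,\min(\mu_1,\mu_2)\}\le1 .
\end{equation}
The three terms of \eqref{eq:upper} are then at most $\mu_1^s+\mu_3^s$, $\mu_1^s+\psi'$ and $\mu_3^{1-q}/J+\psi'$. Each is $\lesssim\psi_s$.

For $J<c_1$ we have $\psi_s\asymp1$. Let $\alpha\to\infty$ with $n$ and $\gamma$ fixed. By induction on $j$, all moments of $\tr\hat C_j$ and of $\|\hat K_j\|_{\HS}$ tend to zero. So $\E\|\hat m_n\|^2\to0$ uniformly on $\mathcal U_s$, and $\inf_\alpha\MSE_s(\alpha)\le\lambda_1^s$.

For the lower bound, fix any $\alpha$. Lemma \ref{lem:lower}(i) and (ii) give the first two terms of $\psi_s$. Let $J<\infty$. If $J\ge c_2\mu^{-q}$, then $\bar\mu=\mu$ and (iii) applies. Otherwise $\bar\mu\asymp J^{-1/q}$ and (ii) applies. In both cases $\MSE_s(\alpha)\gtrsim\bar\mu^{1-q}/J$, which is at least $\psi'$ if $\bar\mu\ge\mu_2$. If $\bar\mu<\mu_2$, then (iv) gives $\MSE_s(\alpha)\gtrsim\psi'$. This argument is valid for every $s>0$.

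Lemma \ref{lem:lower}(i) and the case $J=\infty$ show that $\mu_1^s$ is the minimax rate. The second term of $\psi_s$ is $\lesssim\mu_1^s$ exactly when $J\gtrsim\mu_1^{-q\max(s,1)}$, and the third exactly when $J\gtrsim\mu_1^{-(s-1+q)}$. Since $q<1$, the stronger of these conditions is $J\gtrsim\mu_1^{-q-(s-1)_+}=J_*$.\hfill$\Box$

\medskip\noindent{\it Proof of Theorem \ref{thm:sat}.}
The set $\mathcal U_s$ lies in a fixed multiple of $\mathcal U_{a+2}$, so the upper bound follows from Theorem \ref{thm:exact}. The last two terms of $\psi_{a+2}$ equal those of $\psi_s$, and the previous proof shows that they are lower bounds for every $A$. It remains to obtain the first term $\mu_*^{a+2}$, where $\mu_*=\delta^{2/(2a+2+q)}$.

Choose $i\ge2$ with $\lambda_i\asymp\mu_*$. Put $\theta=1-L^{-2}$ and
\[
A=\big(I+\theta(e_1\otimes e_i+e_i\otimes e_1)\big)^{1/2}\Sigma_0^{a/2}.
\]
This operator satisfies \eqref{eq:link}. Fix any $\alpha$. If $\bar\mu\le\mu_*$, Lemma \ref{lem:lower}(iv) gives the claim. If $\bar\mu>\mu_*$ and $J<c_2\mu^{-q}$, part (ii) gives $\MSE_s(\alpha)\gtrsim\bar\mu>\mu_*^{a+2}$.

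In the remaining case $\mu=\bar\mu>\mu_*$, so $\tau\gtrsim\lambda_i^{a+1}$, and part (iii) gives $\MSE_s(\alpha)\gtrsim\|\Phi e_1\|^2$. Here $\Phi=\tau(\tau+\Sigma_0A^*A)^{-1}$ leaves the span of $e_1$ and $e_i$ invariant. Inverting the $2\times2$ matrix,
\[
|\ip{e_1}{\Phi e_1}|\ge\frac{\tau}{\tau+\lambda_1^{a+1}},\qquad
|\ip{e_i}{\Phi e_1}|\ge\frac{\theta\tau\lambda_1^{a/2}\lambda_i^{1+a/2}}{(\tau+\lambda_1^{a+1})(\tau+\lambda_i^{a+1})}.
\]
The first bound for $\tau\ge1$, and the second for $\tau\le1$, give $\|\Phi e_1\|^2\gtrsim\mu_*^{a+2}$.\hfill$\Box$

\medskip\noindent{\it Proof of Theorem \ref{thm:adapt}.}
Let $\mu_{(\ell)}=2^{-\ell/(a+1)}$. Write $\hat m^\ell-\true=b_\ell+g_\ell$, where $b_\ell$ is the mean given all the gains, so that conditionally $g_\ell\sim\N(0,V_\ell)$. For $\ell\in\mathcal L$ we have $J\ge c_*k\asymp\mu_{(\ell)}^{-q}$. By \eqref{eq:rep} and Lemmas \ref{lem:M} and \ref{lem:KF},
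\begin{gather*}
\E\|b_\ell\|^2\lesssim\mu_{(\ell)}^s+\mu_{(\ell)}^{1-q}/J,\qquad
\E\tr V_\ell\lesssim\nu\tr C_n\lesssim\delta^2\mu_{(\ell)}^{-a-q},\\
\E\|V_\ell\|\lesssim\nu\rho^2\lesssim\delta^2\mu_{(\ell)}^{-a}\le\delta^22^\ell .
\end{gather*}
Since $\ell\lesssim\mu_{(\ell)}^{-q}$, we get $\E t_\ell^2\lesssim\delta^2\mu_{(\ell)}^{-a-q}$. Gaussian concentration bounds the conditional probability of $\|g_\ell\|>t_\ell+h$ by $\exp(-\ell-h^2/(2\|V_\ell\|))$ for $h>0$. Hence
\[
\E(\|g_\ell\|-t_\ell)_+^2\le2e^{-\ell}\,\E\|V_\ell\|\lesssim\delta^2(2/e)^\ell .
\]

Fix $\ell\in\mathcal L$. Whether $\hat\ell\le\ell$ or $\hat\ell>\ell$, the definition of $\Gamma$ gives
\[
\|\hat m^{\hat\ell}-\hat m^\ell\|\le\Gamma(\hat\ell)+\Gamma(\ell)\le2\Gamma(\ell).
\]
Moreover,
\[
\Gamma(\ell)\le t_\ell+\|\hat m^\ell-\true\|+\max_{\ell'\ge\ell}\Big(\|b_{\ell'}\|+(\|g_{\ell'}\|-t_{\ell'})_+\Big).
\]
Square, bound the maximum by the sum, and add the resulting geometric series. We obtain
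\[
\E\|\hat m^{\hat\ell}-\true\|^2\lesssim\mu_{(\ell)}^s+\delta^2\mu_{(\ell)}^{-a-q}+\mu_{(\ell)}^{1-q}/J .
\]
Finally, take the largest $\ell$ for which $\mu_{(\ell)}$ is at least the value \eqref{eq:opt}. Then $\mu_{(\ell)}\ge\mu_3$, so $\ell\in\mathcal L$. Since $\mu_{(\ell)}$ is within a factor $2$ of \eqref{eq:opt}, the right side is $\lesssim\psi_s$.\hfill$\Box$

\end{document}
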